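# Leading corrections to local approximations in multiple wells and at barrier tops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections to Thomas-Fermi (TF) theory for noninteracting one-dimensional fermions are derived, with error bounds, for any number of wells and for Fermi energies that may cross barrier tops. A multiple-scattering formula with classical inputs gives the density everywhere. Between wells, where the density is exponentially small, the relative error is $O(\hbar^{2/3})$. The $(6\pi\sqrt3)^{-1}$ of a particle that leaks past a turning point acquires a correction of order $\hbar^{1/3}$ in multiple wells, and is replaced by a universal function at a barrier top. The total energy is found up to $O(\hbar^{7/5}\ln^2\hbar)$. When the Fermi level meets a barrier top of curvature $-\lambda^2$, the leading correction to the TF energy is $-(\hbar\lambda/24\pi)\ln(1/\hbar)$.

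## I. Introduction

Most density functional approximations start from a local approximation, and TF theory becomes relatively exact in the semiclassical limit [1]. One would like to derive the corrections to this limit instead of fitting them. Noninteracting fermions in one dimension are the simplest test of that program.

Ribeiro and Burke [2], using the uniform approximation of Ref. [3], found the corrections in each spatial region of a single well. They showed that $(6\pi\sqrt3)^{-1}$ of a particle lies beyond each turning point, and they computed the next term. Three problems remained. Their approximation missed the leading correction to the total energy. It broke down when the slope at a turning point was small. And they left open the construction of an approximation that is uniformly accurate between wells.

Later work settled parts of this. Burke [4] and Berry and Burke [5] obtained the energy correction for a single well, and Ref. [4] notes that it must be generalized for multiple wells. Deleporte and Lambert [6] proved the leading bulk and Airy limits of the density. Smith *et al.* [7] derived the leading local limit at a barrier top. Individual levels are understood both near barrier tops [8] and in separated wells [9].

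Here all three problems are treated together, for any number of wells and uniformly as the Fermi level crosses a barrier top. The results are stated as five theorems. Reference [2] is recovered as a special case, now with error bounds.

Several ingredients are borrowed. Contour integrals of the Green's function were used for this problem by Kohn and Sham [10] and by Dean *et al.* [11]. Summing over reflections is the idea of closed-orbit theory [12]. The comparison equations are due to Langer, Miller and Good, and Olver [13]. The universal barrier function in the energy is, up to normalization and elementary terms, the free energy of the $c=1$ matrix model [14]. What is new is the complete set of formulas for a general potential, and their proof.

Section II fixes notation. Section III constructs the semiclassical Green's function and bounds its error. Section IV treats pointwise, regional and global corrections in turn. Section V covers the density at a barrier top, tunneling, and limitations. The appendix collects properties of special functions.

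## II. Background

### A. Semiclassical limit

Let $h=-\frac{\hbar^2}{2}\frac{d^2}{dx^2}+v(x)$ have eigenvalues $\epsilon_j$ and real orbitals $\phi_j$, filled up to $\mu$. Summing over occupied levels,
$$
n=\sum_j\phi_j^2,\qquad t=\sum_j(\epsilon_j-v)\phi_j^2,\qquad \Omega=\sum_j(\epsilon_j-\mu). \tag{1}
$$
The limit $\hbar\to0$ at fixed $\mu$ is the limit $\gamma\to0$ of Ref. [2].

Fix an energy $\mu_0$. We assume that:

- $v$ is smooth, is analytic near $\{v\le\mu_0\}$, and has $\liminf_{|x|\to\infty}v>\mu_0$;
- $v''\neq0$ at every critical point where $v=\mu_0$;
- the derivatives of $v$ of order two and higher are bounded.

The last condition can be arranged by changing $v$ far away, which has an exponentially small effect [15].

Each solution $x_*$ of $v=\mu_0$ is a simple turning point, a barrier top with $v''=-\lambda^2$, or a well bottom. Its *zone* is $|x-x_*|\le\ell$. A *cluster* is a component of $\{v\le\mu_0\}$. It is either a well bottom or a chain of $m\ge1$ wells, separated by barrier tops and ending in simple turning points. A chain with $m=1$ is an *isolated well*.

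We choose $\ell$ small and then $s_0$ much smaller, both independent of $\hbar$. All estimates hold for small $\hbar$, uniformly for $|\mu-\mu_0|\le s_0$. By compactness they cover any compact range of admissible Fermi energies. Positive constants are written $c,C$, and
$$
\Lambda=\ln(1/\hbar),\qquad \Delta=\min\{\hbar,\ \mathrm{dist}(\mu,\mathrm{spec}\,h)\}.
$$

### B. Green's function and Thomas-Fermi theory

Let $G(x,y;z)$ be the kernel of $(h-z)^{-1}$, with $s=\mathrm{Im}\,z\geq0$. Write $G_x=G(x,\cdot\,;z)$ and $G(x;z)=G(x,x;z)$. If $\rho_x$ is the spectral measure at $x$, then
$$
\|G_x\|^2=\int\frac{d\rho_x(\epsilon)}{|\epsilon-z|^2}=\frac{\mathrm{Im}\,G(x;z)}{s}. \tag{2}
$$
Let the path $\mathcal C$ start at a real $z_0<\min v$ and run via $z_0+is_0$ to $\mu+is_0$. This is its *far part*. It then descends vertically to $\mu$. If $\mu$ is not an eigenvalue,
$$
n(x)=\frac1\pi\,\mathrm{Im}\int_{\mathcal C}G(x;z)\,dz, \tag{3}
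$$
and $t$ has an extra factor $z-v$ in the integrand.

Put $k=\sqrt{2(z-v)}$ with $\mathrm{Im}\,k\ge0$, and $\kappa=-ik$. TF theory replaces $G$ by $G_0=1/(\hbar\kappa)$. This gives $n^{\rm TF}=\mathrm{Re}\,k/\pi\hbar$ and $\Omega^{\rm TF}=-\int\mathrm{Re}\,k^3\,dx/3\pi\hbar$, with $k$ evaluated at $z=\mu$.

### C. Classical variables

**Lemma 1.** Near $(x_*,\mu_0)$ there are holomorphic functions $\zeta(x,z)$ and $a(z)$, real for real arguments and vanishing at $(x_*,\mu_0)$, such that $\zeta'=\partial_x\zeta\neq0$ and
$$
k^2=\zeta'^2\,\Pi(\zeta),\qquad \Pi=-\zeta,\quad \zeta^2-2a,\quad 2a-\zeta^2 \tag{4}
$$
at a simple turning point, a barrier top, and a well bottom, respectively.

*Proof.* At $z=\mu_0$, integrating Eq. (4) with $a=0$ gives a holomorphic coordinate $u$. For nearby $z$ we must solve
$$
\zeta_u^2\,\Pi(\zeta)=\Pi(u)|_{a=0}+(z-\mu_0)w(u),
$$
with $w$ holomorphic. Up to sign, the linearization at $\zeta=u$, $a=0$ is $\eta\mapsto2u\eta_u+\eta$ in the first case and $(\eta,a)\mapsto2u(u\eta)_u-2a$ in the others. These send $u^j$ to $(2j+1)u^j$ and $2(j+1)u^{j+1}$. They are therefore isomorphisms from the series with $\sum(j+1)|\eta_j|R^j<\infty$ (together with $a$) onto those with $\sum|f_j|R^j<\infty$. The holomorphic implicit function theorem applies, and uniqueness gives reality. ∎

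At a barrier top, $\pi a$ is the action under the barrier, $a'(\mu_0)=-1/\lambda$, and we take $\zeta'(x_*,\mu_0)=\sqrt\lambda$. At a well bottom, $\pi a$ is the action across the well, and we take $\zeta'>0$. Formulas for simple turning points are written with the forbidden region on the right. The other case follows by reflection.

In well $j$ of a chain, first take real $z<\mu_0$. Let $\theta_-(x)$ and $\theta_+(x)$ be the positive actions $\int k\,dx$ between $x$ and the left and right turning points. If that end lies at a barrier top, subtract $\frac12(a\ln a-a)$. The result is then the primitive of $\sqrt{\zeta^2-2a}$ that behaves as $\zeta^2/2-a\ln(\sqrt2|\zeta|)+o(1)$ at infinity.

Hence $\theta_\pm$ (away from the ends) and $\sigma_j=\theta_-+\theta_+$ extend holomorphically to $|z-\mu_0|\le2s_0$.

## III. Methods

### A. Semiclassical Green's function

Barrier top $j$ lies between wells $j$ and $j+1$. With $\nu=ia/\hbar$, its scattering matrix is
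$$
S_j=\begin{pmatrix}\mathsf r_j&\mathsf t_j\\ \mathsf t_j&\mathsf r_j\end{pmatrix},\qquad
\mathsf t_j=\frac{\hbar^\nu\,\Gamma(\frac12+\nu)}{\sqrt{2\pi}}\,e^{i\pi\nu/2},\qquad
\mathsf r_j=-ie^{-i\pi\nu}\,\mathsf t_j . \tag{5}
$$
Put $p_j=e^{2i\sigma_j/\hbar}$. The amplitudes for reflection at the left and right of each well are defined by $L_1=R_m=-i$ and
$$
L_{j+1}=\mathsf r_j+\frac{\mathsf t_j^2A_j}{1-\mathsf r_jA_j},\qquad
R_j=\mathsf r_j+\frac{\mathsf t_j^2A_j'}{1-\mathsf r_jA_j'}, \tag{6}
$$
where $A_j=p_jL_j$ and $A_j'=p_{j+1}R_{j+1}$. We also need
$$
Q_j=p_jL_jR_j,\qquad \mathcal M=(1-Q_m)\prod_{j<m}(1-\mathsf r_jA_j). \tag{7}
$$

In well $j$, outside the zones, define
$$
G^{\rm sc}=\frac{i}{\hbar k}\,\frac{(1+L_je^{2i\theta_-/\hbar})(1+R_je^{2i\theta_+/\hbar})}{1-Q_j}. \tag{8}
$$
In the zone of a simple turning point, with $X=\hbar^{-2/3}\zeta$ and $Q$ taken from the adjacent well,
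$$
G^{\rm sc}=\frac{2\pi\,\mathrm{Ai}(X)}{\hbar^{4/3}\zeta'}\Big[\mathrm{Bi}(X)+i\,\frac{1+Q}{1-Q}\,\mathrm{Ai}(X)\Big]. \tag{9}
$$
In the zone of a barrier top, let $\xi=\sqrt{2/\hbar}\,e^{-i\pi/4}\zeta$ and $U_\pm=U(\nu,\pm\xi)$, where $U$ is the parabolic cylinder function. Then
$$
G^{\rm sc}=\frac{\sqrt{2/\pi}\,\Gamma(\frac12+\nu)}{\hbar^2\xi'}\,
\frac{[(1-\mathsf rA)U_-+\mathsf tAU_+]\,[(1-\mathsf rA')U_++\mathsf tA'U_-]}{(1-\mathsf rA)(1-\mathsf rA')-\mathsf t^2AA'}. \tag{10}
$$
At a well bottom use Eq. (10) with $A=A'=0$, $\nu=-a/\hbar$ and $\xi=\sqrt{2/\hbar}\,\zeta$.

The approximate densities are
$$
\begin{aligned}
n^{\rm sc}(x)&=\frac{\mathrm{Re}\,k(x,\mu+is_0)}{\pi\hbar}-\frac1\pi\int_0^{s_0}\mathrm{Re}\,G^{\rm sc}\,ds,\\
t^{\rm sc}(x)&=\frac{\mathrm{Re}\,k^3(x,\mu+is_0)}{6\pi\hbar}-\frac1{2\pi}\int_0^{s_0}\mathrm{Re}\,[k^2G^{\rm sc}]\,ds,
\end{aligned} \tag{11}
$$
with integrands evaluated at $z=\mu+is$. Outside the clusters and zones both are set to zero.

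For an isolated well, let $\omega=\pi/\sigma'(\mu)$ be the classical frequency. Let $\delta\in[-\frac12,\frac12]$ be the nearest integer to $\sigma(\mu)/\pi\hbar$, minus $\sigma(\mu)/\pi\hbar$. It is the excess of the well's occupation over the TF value. Then $\mathcal M=1-Q$ and
$$
Q(\mu+is)=-\exp\big[-2\pi i\delta-2\pi s/\hbar\omega+O(s^2/\hbar)\big]. \tag{12}
$$

### B. Error estimates

**Lemma 2.** Let $\beta=c$ for an isolated well and $\beta=c\ln[1/(\hbar+|z-\mu_0|)]$ for a longer chain. Then $|Q_j|$, $\|S_j\||A_j|$ and $\|S_j\||A'_j|$ are at most $e^{-\beta s/\hbar}$. Outside the zones, $|L_je^{2i\theta_-/\hbar}|\le1$ and $|R_je^{2i\theta_+/\hbar}|\le1$.

*Proof.* For an isolated well this follows from $\partial_z\theta_\pm>0$ at real $z$.

In a longer chain, $|p_j|\le e^{Cs/\hbar}$, while Eq. (A5) gives $\|S_j\|\le e^{-2\beta s/\hbar}$. Since $s_0$ and $\hbar$ are small, $\beta$ exceeds the bounds on $2\partial_z\sigma_j$ and $2\partial_z\theta_\pm$. So $|L_j|\le1$ implies $\|S_j\||A_j|\le e^{-\beta s/\hbar}$.

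Equation (6) says that $S_j$ maps $(A_jo,1)$ to $(o,L_{j+1})$ for some $o$. Comparing norms gives $|L_{j+1}|\le\|S_j\|$, which completes the induction. The same holds for $R_j$. Every well has at least one end at a barrier top, so the remaining bounds follow. ∎

All errors are controlled by one inequality. Suppose that
$$
(h-z)g=\delta(\cdot-x)+f,\qquad \|f\|\le\varepsilon\|g\|,\qquad 2\varepsilon\le\mathrm{dist}(z,\mathrm{spec}\,h).
$$
Then $g=G_x+(h-z)^{-1}f$. Hence $\frac12\|g\|\le\|G_x\|\le2\|g\|$ and
$$
|G(x,y;z)-g(y)|\le2\varepsilon\,\|G_x\|\,\|G_y\|. \tag{13}
$$

**Lemma 3.** There is a constant $C_0$ with the following property. If $|z-\mu_0|\le2s_0$, $\mathrm{dist}(z,\mathrm{spec}\,h)\ge C_0\hbar^2$, and $x$ lies in a cluster or its zones, then
$$
|G(x;z)-G^{\rm sc}(x;z)|\le C\hbar^2\|G_x\|^2 . \tag{14}
$$
If $y$ lies in a zone of another cluster, $|G(x,y;z)|\le C\hbar^2\|G_x\|\|G_y\|$. On the far part of $\mathcal C$, $G(x;z)=G_0+O(\hbar)$ and $G(x,y;z)=O(\hbar)$.

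*Proof.* We show that $G^{\rm sc}$ is exact for a potential $v+W$ with $W=O(\hbar^2)$. Let $\{\cdot\,,x\}$ denote the Schwarzian derivative.

Within $4\ell$ of $x_*$, let $w$ solve $\hbar^2w_{\zeta\zeta}+\Pi w=0$. Then $\zeta'^{-1/2}w(\zeta)$ solves
$$
\hbar^2\psi''+\big(k^2+\tfrac{\hbar^2}{2}\{\zeta,x\}\big)\psi=0,
$$
so $W=O(\hbar^2)$ there. In the interior of a well the same holds for the waves $k^{-1/2}e^{\pm i\theta/\hbar}$.

We join the two descriptions on an interval that avoids $x$. It lies at distance $[2\ell,3\ell]$ from $x_*$ if $x$ is in that zone, and $[\ell/3,2\ell/3]$ otherwise. By Eqs. (A1) and (A3), the outgoing and incoming comparison solutions satisfy
$$
w_\pm=k^{-1/2}e^{\pm i\theta/\hbar}[1+O(\hbar)]
$$
in a complex neighborhood of this interval. They are normalized at infinity, so their Wronskian is exactly that of the two waves. Therefore $w_\pm=\Theta'^{-1/2}e^{\pm i\Theta/\hbar}$, with
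$$
\Theta=\frac{\hbar}{2i}\ln\frac{w_+}{w_-}=\theta+O(\hbar^2).
$$
By Cauchy's estimates this holds with derivatives.

Interpolate with a smooth cutoff, $\Theta_\chi=\theta+\chi(\Theta-\theta)$. The functions $\Theta_\chi'^{-1/2}e^{\pm i\Theta_\chi/\hbar}$ solve the equation with $k^2$ replaced by $\Theta_\chi'^2+\frac{\hbar^2}2\{\Theta_\chi,x\}=k^2+O(\hbar^2)$. This defines $W$ throughout the cluster.

For the modified equation, the connection formulas (A1) and (A4) hold exactly. They give reflection amplitude $-i$ at a simple turning point and Eq. (5) at a barrier top. Thus the solutions $\psi_\mp$ that decay at the left and right ends of the cluster are, in well $j$,
$$
\psi_-\propto k^{-1/2}(e^{-i\theta_-/\hbar}+L_je^{i\theta_-/\hbar}),\qquad
\psi_+\propto k^{-1/2}(e^{-i\theta_+/\hbar}+R_je^{i\theta_+/\hbar}).
$$
With $\mathcal W=\psi_-'\psi_+-\psi_-\psi_+'$, Eqs. (8)–(10) are precisely $2\psi_-\psi_+/\hbar^2\mathcal W$.

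Now take $g(y)=2\psi_-(\min(x,y))\,\psi_+(\max(x,y))/\hbar^2\mathcal W$, cut off between $3\ell$ and $4\ell$ beyond the cluster. There $g$ is exponentially smaller than it is between $\ell$ and $2\ell$. So Eq. (13) applies with $\varepsilon=C\hbar^2$. The Wronskian cannot vanish, since otherwise the cut-off $\psi_-$ would put $z$ within $C\hbar^2$ of the spectrum.

On the far part of $\mathcal C$, apply Eq. (13) to the cut-off local wave
$$
g(y)=\frac{1}{\hbar\sqrt{\kappa(x)\kappa(y)}}\exp\Big(-\frac1\hbar\int_{\min(x,y)}^{\max(x,y)}\kappa\Big), \tag{15}
$$
which has $\varepsilon=C\hbar^2$ and $\|g\|^2\le C/\hbar$. ∎

## IV. Leading corrections to Thomas-Fermi energies

### A. Pointwise accuracy

Let $K(x)$ equal $\hbar^{-3/2}$ in the zones of critical points, $\hbar^{-4/3}$ in the zones of simple turning points, and $\hbar^{-1}$ elsewhere.

**Theorem 1.** If $\Delta\ge C_0\hbar^2$, then for all $x$,
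$$
|n-n^{\rm sc}|+|t-t^{\rm sc}|\le C\hbar^2K(x)\,(\Lambda+\hbar/\Delta). \tag{16}
$$

For $\Delta\ge c\hbar/\Lambda$ the error is $O(\hbar\Lambda)$ in the bulk and $O(\hbar^{1/2}\Lambda)$ everywhere. The density oscillations and the turning-point correction of Ref. [2] are of order one, so both are resolved.

*Proof.* Outside the clusters and zones, $n$ and $t$ are exponentially small [15]. Elsewhere we first show that $\mathrm{Im}\,G\le CK$ for $\hbar\le s\le s_0$.

Lemma 2 gives $|G^{\rm sc}|\le C/\hbar$ in Eq. (8). In Eq. (9), $\mathrm{Ai}(\mathrm{Bi}+i\mathrm{Ai})$ is bounded because $\mathrm{Im}\,X\le0$. Also $|\mathrm{Ai}|^2\le Ce^{C\sqrt\ell\,s/\hbar}$, which is compensated by $Q$ since $\ell$ is small. In both cases Eqs. (2) and (14) give $|G|\le2|G^{\rm sc}|\le CK$.

Near critical points we use Fujiwara's theorem [16]. When the derivatives of $v$ of order two and higher are bounded, the kernel of $e^{-i\tau h/\hbar}$ is at most $C|\hbar\tau|^{-1/2}$ for $0<|\tau|\le\tau_0$. Choose $f\ge0$ with $f\ge1$ on $[-1,1]$ and with a smooth Fourier transform supported in $[-\tau_0,\tau_0]$. The diagonal of $f((h-E)/\hbar)$ is then $O(\hbar^{-1/2})$. So every interval of length $\hbar$ has $\rho_x$-mass $O(\hbar^{-1/2})$, and $\mathrm{Im}\,G\le C\hbar^{-3/2}$.

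For $|e|\ge\Delta$,
$$
\int_0^\hbar\frac{ds}{e^2+s^2}\le\frac{C\hbar}{\Delta}\,\frac{\hbar}{e^2+\hbar^2}.
$$
Using this for $s<\hbar$, and Eq. (2) for $s>\hbar$, we find
$$
\int_0^{s_0}\|G_x\|^2\,ds\le CK(\Lambda+\hbar/\Delta). \tag{17}
$$
Now insert Lemma 3 into Eq. (3). The far part gives the first terms of Eq. (11), with error $O(\hbar)$. ∎

### B. Regional particle numbers and energies

Let $x_F$ be the Fermi turning point in the zone of a simple turning point. As in Ref. [2], put
$$
l_F=(2v'(x_F))^{-1/3},\qquad \chi_F=l_F^4\,v''(x_F),\qquad a_0=\mathrm{Ai}(0).
$$
The superscript "forbid" denotes the integral from $x_F$ to the end of the zone. The rest of the system enters only through
$$
q_1=\frac2\hbar\,\mathrm{Im}\int_0^{s_0}\frac{Q\,ds}{1-Q},\qquad
q_2=\frac2{\hbar^2}\,\mathrm{Re}\int_0^{s_0}\frac{Q\,s\,ds}{1-Q}.
$$

**Theorem 2.** If $\Delta\ge\hbar^{4/3}$, then up to $O(\hbar\Lambda)$,
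$$
N^{\rm forbid}=\frac1{6\pi\sqrt3}+2\,\mathrm{Ai}'(0)^2\,l_F^2q_1\,\hbar^{1/3}
+a_0^2\Big(4l_F^4q_2-\frac{2\chi_F}{15}\Big)\hbar^{2/3}, \tag{18}
$$
$$
T^{\rm forbid}=-\frac{a_0^2\,\hbar^{2/3}}{10\,l_F^2},\qquad
V^{\rm forbid}=\mu N^{\rm forbid}+\frac{a_0^2\,\hbar^{2/3}}{20\,l_F^2}. \tag{19}
$$
For an isolated well, $q_1=\omega\delta+O(\hbar)$ and $q_2=\frac12\omega^2(\delta^2-\frac1{12})+O(\hbar)$.

With one well, $\mu$ can be chosen so that $\delta=0$. The $\hbar^{1/3}$ term then vanishes and Eq. (18) is the result of Ref. [2]. With several wells, one $\mu$ cannot in general make every $\delta$ vanish, and this new term is the leading correction.

The kinetic energy agrees with Ref. [2]. The potential energy printed there has the opposite sign in the $\mu N^{\rm forbid}$ terms, and $10$ in place of $20$.

*Proof.* Put $F(x,z)=2\,\mathrm{Ai}^2(X)/\hbar^{4/3}\zeta'$. Equation (9) is the sum of $2\pi iFQ/(1-Q)$ and a holomorphic term. On the real axis that term has imaginary part $\pi F$. For $x\ge x_F$, it equals $G_0+O(\hbar)$ on the arc from $\mu+is_0$ to $\mu-s_0$, by Eq. (A2). Moving its contour onto this arc and the real axis gives $n^{\rm sc}=n_L+O(\hbar)$, where
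$$
n_L(x)=\int_{\mu-s_0}^{\mu}F(x,E)\,dE+2\,\mathrm{Im}\int_0^{s_0}\frac{Q}{1-Q}\,F(x,\mu+is)\,ds. \tag{20}
$$
Beyond $x_F+\hbar^{2/3}\Lambda$, both $n$ and $n_L$ decay faster than any power of $\hbar$, the former by Agmon's estimate. So Theorem 1 allows us to integrate $n_L$ in place of $n$, with error $O(\hbar\Lambda)$.

*First term.* Rescale so that $l_F=1$ and $x_F=0$. Let $x_0<0$ be the turning point at energy $E$, and let $u=x-x_0$. To the order needed,
$$
2\,dE=(1+2\chi_Fx_0)\,dx_0,\qquad \zeta=(1+\tfrac23\chi_Fx_0)\,u+\tfrac15\chi_Fu^2 .
$$
At fixed $\zeta$, we integrate the weight $1+\frac23\chi_Fx_0-\frac45\chi_F\zeta$ over $-\zeta-\frac7{15}\chi_F\zeta^2<x_0<0$. This gives $\zeta-\frac23\chi_F\zeta^2+O(\zeta^3)$. By Eq. (A2), the first term of Eq. (20) therefore contributes
$$
\frac1{6\pi\sqrt3}-\frac2{15}\chi_Fa_0^2\,\hbar^{2/3}+O(\hbar^{4/3}).
$$

*Second term.* Lemma 2 gives $|1-Q|\ge cs/\hbar$ for $s\le\hbar$. In that range we also have $|G^{\rm sc}(x_F)|\le C\hbar^{-4/3}\hbar/\Delta$. This follows from Eq. (14), the bound $|\partial_sG|\le\|G_x\|^2$, and the estimate leading to Eq. (17). Hence $|1-Q|\ge c\Delta/\hbar$, and
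$$
\int_0^{s_0}\Big|\frac{Q}{1-Q}\Big|\,ds\le C\hbar\Lambda. \tag{21}
$$
Let $\mathcal F(z)=\int_{x_F}F\,dx$. At $x_F$, $\zeta=-2l_F^2(z-\mu)+O(|z-\mu|^2)$, so
$$
\mathcal F(\mu)=2l_F^2\,\mathrm{Ai}'(0)^2\hbar^{-2/3}+O(1),\qquad
\mathcal F'(\mu)=4l_F^4a_0^2\,\hbar^{-4/3}+O(\hbar^{-2/3}).
$$
On the vertical line, $|\mathcal F''|\le C\hbar^{-2}e^{Cs^{3/2}/\hbar}$. Taylor's formula and Lemma 2 give the contribution $\hbar q_1\mathcal F(\mu)+\hbar^2q_2\mathcal F'(\mu)+O(\hbar)$. This proves Eq. (18).

For Eq. (19), insert the weights $z-v$ and $v-\mu$. To leading order they are $-\hbar^{2/3}X/2l_F^2$ and $\hbar^{2/3}[X-X(x_F)]/2l_F^2$. The $Q$ term is now $O(\hbar\Lambda)$. The first term produces $\int_0^\infty X^2\mathrm{Ai}^2$ and $\frac12\int_0^\infty X^2\mathrm{Ai}^2$, respectively.

Finally, for an isolated well, insert Eq. (12) and sum the geometric series, using
$$
\mathrm{Re}\sum_{j\ge1}(-1)^je^{-2\pi ij\delta}/j^2=\pi^2(\delta^2-\tfrac1{12}).
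$$
Dropping $O(s^2/\hbar)$ from Eq. (12) costs $O(\hbar)$, because $|1-Q|\ge c\min(1,s/\hbar)$. ∎

### C. Global energies

Label the barrier tops by $b$ and put $\alpha_b=(\mu_0-\mu)/\hbar\lambda_b$. The usual gradient term diverges as $\mu\to\mu_0$, so we define
$$
\mathcal G(\mu)=\int_{v<\mu}\frac{v''}{k}\,dx-\sum_b\lambda_b\ln\frac{|\mu-\mu_0|}{\lambda_b},
$$
using the limit from below at $\mu=\mu_0$. With $\zeta_H$ the Hurwitz zeta function, differentiated in its first argument, let
$$
\Phi(\alpha)=6\alpha^2-12\alpha^2\ln|\alpha|-1-24\,\mathrm{Re}\,\zeta_H'(-1,\tfrac12+i\alpha). \tag{22}
$$
This function is Lipschitz, and $\Phi(\alpha)-\ln|\alpha|\to0$ as $|\alpha|\to\infty$.

**Theorem 3.** With no condition on $\Delta$,
$$
\begin{aligned}
\Omega=\Omega^{\rm TF}&+\frac{\hbar}{24\pi}\Big[\mathcal G(\mu)+\sum_b\lambda_b\big(\Phi(\alpha_b)-\Lambda\big)\Big]\\
&-\frac1\pi\sum_{\rm clusters}\int_0^{s_0}\ln|\mathcal M(\mu+is)|\,ds+O(\hbar^{7/5}\Lambda^2).
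\end{aligned} \tag{23}
$$
A well bottom counts as an isolated well if $\mu>\mu_0$, and is omitted otherwise.

*Proof.* We may take $\mu\neq\mu_0$, since $\Omega$ is continuous.

*Step 1: determinants.* Extend each cluster by $3\ell$ to an interval $[x_-,x_+]$ with Dirichlet conditions. The eigenvalues below $\mu+s_0$ agree with those of these separate problems up to $O(e^{-c/\hbar})$ [15]. So it suffices to treat one interval.

Let $D(z)=\psi(x_+)$, where $\psi$ is the solution with $\psi(x_-)=0$ and $\psi'(x_-)=1$. Just above the real axis, $-\pi^{-1}\mathrm{Im}\ln D$ counts eigenvalues. Hence
$$
\Omega=\frac1\pi\,\mathrm{Im}\int_{\mathcal C}\ln D\,dz. \tag{24}
$$

Dirichlet-Neumann bracketing on cells of length $\hbar^{1/2}$ shows that an energy interval of length $d\ge\hbar^{1/2}$ near $\mu_0$ holds at most $Cd\Lambda/\hbar$ eigenvalues. So on the vertical line the trace norm obeys
$$
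\|(h-z)^{-1}\|_1\le C\big(\hbar^{-1/2}\Lambda/s+\Lambda^2/\hbar\big).
$$
On the far part it is $O(1/\hbar)$. If $\tilde D$ belongs to $v+W$ and $\|W\|_\infty\|(h-z)^{-1}\|\le\frac12$, then
$$
|\ln(\tilde D/D)|=\big|\ln\det[1+W(h-z)^{-1}]\big|\le2\|W\|_\infty\|(h-z)^{-1}\|_1. \tag{25}
$$

*Step 2: away from the Fermi level.* Let $s_1=\hbar^{2/5}$. For $s\ge s_1$, and on the far part, put
$$
P=\kappa-\tfrac12\hbar^2\kappa^{-1/2}(\kappa^{-1/2})''.
$$
The functions $P^{-1/2}e^{\pm\int P/\hbar}$ are exact solutions for a potential with $W=O(\hbar^4|\kappa|^{-10})$, and $|\kappa|^2\ge2s$. Here $\tilde D=\hbar[P(x_-)P(x_+)]^{-1/2}\sinh(\int P/\hbar)$. Two integrations by parts show that $\ln\tilde D$ equals, up to an exponentially small term,
$$
\mathcal L=\frac1\hbar\int\kappa\,dx+\frac{\hbar}{24}\int\frac{v''}{\kappa^3}\,dx+b_0(z).
$$
The boundary term is $b_0=\ln(\hbar/2\sqrt{\kappa_-\kappa_+})+O(\hbar)$, where $\kappa_\pm=\kappa(x_\pm)$. It is holomorphic and real on the real axis, so it drops out of Eq. (24). Since $\partial_z\kappa^3=-3\kappa$ and $\partial_z\kappa^{-1}=\kappa^{-3}$, Eq. (25) gives
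$$
\Omega=\Omega^{\rm TF}+\frac{\hbar}{24\pi}\int_{v<\mu}\frac{v''}{k}\,dx
-\frac1\pi\int_0^{s_1}\big(\ln|D|-\mathrm{Re}\,\mathcal L\big)\,ds+O(\hbar^3s_1^{-4}\Lambda^2). \tag{26}
$$

*Step 3: near the Fermi level.* Use the potential $W$ of Lemma 3. The Dirichlet solution at $x_-$ is $\psi_-J$, with $J=\psi_-(x_-)\int_{x_-}^x\psi_-^{-2}$. At distance $\ell$ from $x_-$, $J$ is constant up to an exponentially small relative error, with value $\hbar[1+O(\hbar)]/2\kappa_-\psi_-(x_-)$. Making it exactly constant there changes $W$ by an exponentially small amount. Doing the same at $x_+$,
$$
\tilde D=\frac{\hbar^2\,\mathcal W\,[1+O(\hbar)]}{4\kappa_-\kappa_+\,\psi_-(x_-)\,\psi_+(x_+)}.
$$
Normalize $\psi_\mp$ as $\kappa^{-1/2}$ times decaying exponentials measured from the outer turning points. Across barrier $j$, the coefficient of $e^{-i\theta_-/\hbar}$ in $\psi_-$ is multiplied by $e^{-i\sigma_j/\hbar}(1-\mathsf r_jA_j)/\mathsf t_j$. Therefore
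$$
\mathcal W=\frac2\hbar\,\frac{\mathcal M\,e^{-i\sum\sigma_j/\hbar}}{\prod\mathsf t_j}.
$$

Define $B(\nu)=\Gamma(\frac12+\nu)\,e^\nu\nu^{-\nu}/\sqrt{2\pi}$. Equation (5) then reads $\mathsf t=B(\nu)\,e^{[i(a\ln a-a)-\pi a]/\hbar}$. Between the outer turning points,
$$
\int\kappa\,dx=-i\sum_j\sigma_j-\sum_b\big[i(a\ln a-a)-\pi a\big].
$$
This holds for real $z<\mu_0$, and hence by continuation. Combining these formulas,
$$
\tilde D=\frac{\hbar\,e^{\int_{x_-}^{x_+}\kappa\,dx/\hbar}}{2\sqrt{\kappa_-\kappa_+}}\;\frac{\mathcal M}{\prod B(\nu)}\,[1+O(\hbar)]. \tag{27}
$$
For a well bottom, Eq. (A3) and the Wronskian of $U_\pm$ give the same formula, with $\mathcal M=1$ and one factor $B(-a/\hbar)$.

Let $s_2=C_0\hbar^2$. By Eq. (25), replacing $\ln|D|$ by Eq. (27) on $[s_2,s_1]$ costs $O(\hbar^{3/2}\Lambda^2+\hbar s_1\Lambda^2)$.

On $[0,s_2]$, compare each side with its value at $s_2$. For $\ln|D|$, the integrated change is at most
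$$
Cs_2\sum_j\frac{s_2^2}{(\epsilon_j-\mu)^2+s_2^2}=O(\hbar^{3/2}\Lambda).
$$
For the explicit side it is $O(\hbar^2\Lambda)$. Indeed, $\ln|\mathcal M|$ and $\ln|B|$ are $O(\ln(\hbar/s))$ by Lemma 2 and Eq. (A6), and $\partial_z\int\kappa\,dx=O(\ln(1/s))$.

*Step 4: the gradient term.* We claim that
$$
\hbar\int\frac{v''}{\kappa^3}\,dx=\sum\frac1\nu+O\Big(\hbar\ln\frac1{|z-\mu_0|}\Big), \tag{28}
$$
where the sum is over the critical points at height $\mu_0$.

At simple turning points the $x$ contour can be deformed away, leaving a bounded integrand. At a critical point, use a coordinate with $v=\mu_0\pm u^2/2$ and rotate it by $\mp\pi/4$. Then $|\kappa|^2\ge c(|z-\mu_0|+|u|^2)$. Expand $v''\,dx/du$ in powers of $u$. The constant term gives $1/\nu+O(\hbar)$, by $\int(A+Bu^2)^{-3/2}du=2/(A\sqrt B)$. The linear term is odd, and the remainder gives the logarithm. Integrating Eq. (28) in $z$ also shows that $\mathcal G$ is bounded, and continuous if there is no well bottom.

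*Step 5: assembly.* Put $\varphi=\ln B+1/24\nu$. The integrand in Eq. (26) has now become $\ln|\mathcal M|-\sum\mathrm{Re}\,\varphi(\nu)$, with integrated error $O(\hbar^{7/5}\Lambda^2)$.

We have $|\varphi'|\le C\min(|\nu|^{-2},|\nu|^{-4})$, and $\nu$ differs from its linearization in $z$ by $O(\hbar|\nu|^2)$. So linearizing $\nu$ and extending the integral to infinity costs $O(\hbar^2)$. By Eq. (A7), a barrier top contributes
$$
\frac{\hbar\lambda}{\pi}\int_0^\infty\mathrm{Re}\,\varphi(u+i\alpha)\,du=\frac{\hbar\lambda}{24\pi}\big[\Phi(\alpha)-\ln|\alpha|\big].
$$

For a well bottom with $\mu<\mu_0$, the corresponding integral runs vertically from the positive real axis. Its real part vanishes, because the primitive (A7) is real there. For $\mu>\mu_0$, Eq. (A6) reduces it to such a vanishing integral plus the term of an isolated well with $\sigma=\pi a$. This proves Eq. (23). ∎

By Eq. (12), an isolated well contributes $\frac12\hbar\omega(\delta^2-\frac1{12})+O(\hbar^2)$ to the second line of Eq. (23). By Lemma 2, a longer chain contributes $O\big(\hbar/|\ln(\hbar+|\mu-\mu_0|)|\big)$.

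The energy of $N$ particles is exactly $E_N=\max_\mu[\Omega(\mu)+\mu N]$, so Theorem 3 determines it with the same error. The maximum lies within $O(\hbar)$ of the TF Fermi energy $\mu^{\rm TF}$. This is because the TF part has curvature at least $c/\hbar$, while the corrections consist of a Lipschitz function and $O(\hbar)$ terms. Three consequences follow.

*Separated wells.* If no critical point has $v=\mu_0$, then
$$
E_N=E_N^{\rm TF}+\frac{\hbar}{24\pi}\int\frac{v''}{k}\,dx
+\frac\hbar2\min\sum_j\omega_j\Big[(N_j-N_j^{\rm TF})^2-\frac1{12}\Big]+O(\hbar^{7/5}\Lambda^2). \tag{29}
$$
The minimum is over integers $N_j$ with sum $N$. To see this, put $\mu=\mu^{\rm TF}+\hbar y$ and $d_j=N_j-N_j^{\rm TF}$. The $y$-dependent part is $\hbar\sum_j\min_{N_j}(\frac12\omega_jd_j^2-yd_j)$. Each term is convex in $N_j$, so maximizing over $y$ imposes $\sum d_j=0$. For one well, Eq. (29) is the result of Ref. [4].

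*The logarithmic law.* Uniformly through the barrier top,
$$
E_N-E_N^{\rm TF}=-\frac{\hbar}{24\pi}\Big(\sum_b\lambda_b\Big)\ln\frac1{\hbar+|\mu^{\rm TF}-\mu_0|}+O(\hbar). \tag{30}
$$

*The crossover.* Suppose there is a single chain with $m\ge2$, and $\mu^{\rm TF}-\mu_0=O(\hbar)$. The TF curvature is then at least $c\Lambda/\hbar$. So $E_N-E_N^{\rm TF}$ equals the bracketed term of Eq. (23) at $\mu^{\rm TF}$, up to $O(\hbar/\Lambda)$.

The double well of Ref. [2] is $v=\frac12(x^2-\lambda^2/2)^2$. For $\mu=\mu_0+\epsilon$ and $\epsilon\to0^+$, one finds $\int6x^2dx/k\to12\lambda$ and $\int dx/k=\lambda^{-1}\ln(8\lambda^4/\epsilon)+o(1)$. Thus
$$
E_N-E_N^{\rm TF}=\frac{\hbar\lambda}{24\pi}\Big[\ln\frac{\hbar}{8\lambda^3}+12+\Phi(\alpha)\Big]+O(\hbar/\Lambda). \tag{31}
$$

## V. Beyond generic situations

### A. Top of a barrier

The diagonal Green's function of the inverted parabola is
$$
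g(y,\nu)=\pi^{-1/2}e^{i\pi/4}\,\Gamma(\tfrac12+\nu)\,U(\nu,\xi)\,U(\nu,-\xi),\qquad \xi=\sqrt2\,e^{-i\pi/4}y.
$$
Its Fermi sea, filled to energy $-\alpha$, has density
$$
\hat n_\alpha(y)=\lim_{T\to\infty}\frac1\pi\,\mathrm{Re}\Big[\sqrt{y^2-2\alpha+2iT}-\int_0^Tg(y,u+i\alpha)\,du\Big].
$$
This is the limit studied in Ref. [7]. We prove convergence to it, with a rate.

**Theorem 4.** For bounded $y$ and $\alpha=(\mu_0-\mu)/\hbar\lambda$, with no condition on $\Delta$,
$$
n\big(x_*+y\sqrt{\hbar/\lambda}\big)=\sqrt{\lambda/\hbar}\,\big[\hat n_\alpha(y)+O(1/\Lambda)\big]. \tag{32}
$$
For $\alpha>0$, the barrier therefore holds $\int_{-\sqrt{2\alpha}}^{\sqrt{2\alpha}}\hat n_\alpha\,dy+O(1/\Lambda)$ particles.

This universal function replaces the value $2/(6\pi\sqrt3)$ for a thick barrier, and it vanishes as $\alpha\to0$.

*Proof.* Split the vertical part of Eq. (3) into three ranges.

For $s\ge\hbar\Lambda$, use Eq. (15), cut off at distance $\ell$. Since $|\kappa|^2\ge c[s+(x-x_*)^2]$, we have $W=O(\hbar^2/s)$, and the wave has decayed by $e^{-c\Lambda^2}$ at the cutoff. Equations (2) and (13) give $|G-G_0|\le C\hbar s^{-5/2}$. The integral of this is $O(\hbar^{-1/2}\Lambda^{-3/2})$. The same estimate holds for the parabola.

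For $\hbar/\Lambda\le s\le\hbar\Lambda$, use Eqs. (10) and (14). Here $\xi$ is bounded, and $\xi$, $\nu$, $\zeta'$ differ from their parabolic values by $O(\hbar^{1/2}\Lambda)$. The known values of $U$ and $U'$ at $\xi=0$ [18], with Gronwall's inequality, give $|\Gamma(\frac12+\nu)U_\pm^2|\le Ce^{C\sqrt{|\nu|}}$. By Cauchy's estimate, the part with $A=A'=0$ is thus $\hbar^{-3/2}\lambda^{-1/2}[g+O(\hbar^{1/3})]$.

The denominator in Eq. (10) is $\det[1-S\,\mathrm{diag}(A,A')]$, which is bounded below by Lemma 2. So the remaining terms contribute at most
$$
C\hbar^{-1/2}\int_0^\Lambda e^{-c\Lambda u+C\sqrt u}\,du=O(\hbar^{-1/2}/\Lambda).
$$

For $s\le\eta=\hbar/\Lambda$, use Pleijel's device [19]. Since $|\arctan(\eta/e)-\eta e/(e^2+\eta^2)|\le C\eta^2/(e^2+\eta^2)$, this range contributes at most $C\eta|G(x;\mu+i\eta)|=O(\hbar^{-1/2}/\Lambda)$. The same bound covers an eigenvalue exactly at $\mu$. ∎

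### B. Tunneling

Consider a barrier $[x_F,x_F']$ between two adjacent chains. Continue $\zeta$ into it by $\frac23\zeta^{3/2}=\int\kappa\,dx$. Define $n_L$ by Eq. (20) for $x\le x_F'-\ell$, and as zero beyond. Define $n_R$ symmetrically.

**Theorem 5.** If $\Delta\ge\hbar^{4/3}$, then throughout the barrier
$$
n(x)=[n_L(x)+n_R(x)]\,[1+O(\hbar^{2/3})]. \tag{33}
$$

*Proof.* Let $u_L(x,z)$ solve the Schrödinger equation on the barrier, with values $1$ at $x_F$ and $0$ at $x_F'$. Define $u_R$ symmetrically. A bar denotes evaluation at $z=\mu$. The maximum principle for $|u_L|$ gives $|u_L|\le\bar u_L$ when $\mathrm{Re}\,z\le\mu$.

Each occupied orbital equals $\phi_j(x_F)u_L+\phi_j(x_F')u_R$. Therefore
$$
n(x)=\frac1\pi\,\mathrm{Im}\int_{\mathcal C}\big[G(x_F;z)u_L^2+2G(x_F,x_F';z)u_Lu_R+G(x_F';z)u_R^2\big]dz. \tag{34}
$$
Put $\mathcal U=\bar u_L^2+\bar u_R^2$. We show that $|n-n_L-n_R|\le C\hbar^{1/3}\mathcal U$ and that $n\ge c\hbar^{-1/3}\mathcal U$.

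*Upper bound.* Within $\hbar^{2/3}$ of either end, $\mathcal U\ge c$, and the bound follows from Theorem 1 and Eq. (20). For every $x$, Lemma 3 and Eq. (17) make the cross term $O(\hbar^{1/3}\mathcal U)$. For $x>x_F'-\ell$, the first term is exponentially small relative to $\mathcal U$, since $\ell$ is small. It remains to treat the first term for $x_F+\hbar^{2/3}\le x\le x_F'-\ell$. The third term is symmetric.

In the quarter disc $|z-\mu|\le s_0$, $\mathrm{Re}\,z\le\mu$, the function $\zeta'^{-1/2}\mathrm{Ai}(X)$ has no zeros on the barrier, and $\mathrm{Re}\int\kappa$ increases along it. The standard Volterra estimate [17, Ch. 11] then gives
$$
u_L=\frac{\zeta'^{-1/2}\mathrm{Ai}(X)}{[\zeta'^{-1/2}\mathrm{Ai}(X)]_{x_F}}\,[1+O(\hbar)]. \tag{35}
$$
The boundary condition at $x_F'$ has only an exponentially small effect.

Apply Eq. (35) over the first $\hbar^{2/3}$ of the barrier, or ordinary WKB on the far part of $\mathcal C$, and the maximum principle beyond. This gives
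$$
|u_L|\le C\bar u_L\exp\big(-c\,\hbar^{-1/3}|z-\mu|^{1/2}\big).
$$
So the far part is negligible. Replacing $G$ by $G^{\rm sc}$ costs $O(\hbar^{1/3}\bar u_L^2)$, by Eq. (17). Inserting Eq. (35) costs the same, by Eq. (21). The integrand is now
$$
\pi F(x,z)\Big[\frac{\mathrm{Bi}}{\mathrm{Ai}}\big(X(x_F)\big)+i+\frac{2iQ}{1-Q}\Big].
$$
Its $Q$-independent part is holomorphic in the quarter disc and negligible on the arc. Moving that part to the real axis gives $n_L$.

*Lower bound.* Let $E=\mu-Y\hbar$, with $Y$ large and fixed. Equation (9) and Lemmas 2 and 3 give
$$
\mathrm{Im}\,G(x_F;E+i\hbar)\ge c\hbar^{-4/3},\qquad \mathrm{Im}\,G(x_F;E+iY\hbar)\le C\hbar^{-4/3},
$$
with constants independent of $Y$. By the second bound, energies farther than $Y\hbar$ from $E$ contribute at most $C\hbar^{-4/3}/Y$ to the first. Hence $\rho_{x_F}([\mu-2Y\hbar,\mu])\ge c\hbar^{-1/3}$.

On this interval $u_L\ge c\bar u_L$, by Eq. (35). The diagonal terms of Eq. (34) are sums of squares, so together they exceed $c\hbar^{-1/3}\mathcal U$. The cross term is smaller. ∎

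For an isolated well the integrals can be done in closed form. At a fixed distance inside the barrier, put $\theta=\int_{x_F}^x\kappa\,dx$ and $\tau=\int_{x_F}^xdx/\kappa$, at $z=\mu$. Then $F\simeq e^{[-2\theta+2\tau(z-\mu)]/\hbar}/2\pi\hbar\kappa$. Insert this and Eq. (12) into Eq. (20), and use
$$
\sum_{j\in\mathbb Z}\frac{(-1)^je^{-2\pi ij\delta}}{A+i\pi j}=\frac{e^{2A\delta}}{\sinh A}.
$$
The result is
$$
n_L=\frac{\omega}{4\pi\kappa}\,\frac{e^{-2\theta/\hbar+2\delta\omega\tau}}{\sinh\omega\tau}\,[1+O(\hbar\Lambda)]. \tag{36}
$$
The single-well tail has $\delta=0$. Using it in a multiple well therefore misses the factor $e^{2\delta\omega\tau}$, which does not tend to one as $\hbar\to0$.

### C. Limitations

Theorems 1, 2 and 5 require $\mu$ to stay away from eigenvalues. Some such condition is unavoidable, because $n$ jumps whenever $\mu$ crosses a level. These theorems do not cover a half-filled tunneling doublet, although the energy formulas do.

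Degenerate critical points at the Fermi level are excluded. The order-$\hbar$ energy correction has not been split into kinetic and potential parts, and the exponent $7/5$ is not claimed to be optimal. No numerical tests are reported.

## VI. Conclusions

The regional corrections of Ref. [2] extend to any number of wells. The leak past a simple turning point remains $(6\pi\sqrt3)^{-1}$, but its leading correction is of order $\hbar^{1/3}$ and is set by the excess occupation of the well. The same excess controls the tunneling tails and the shell term in the energy.

The construction also gives the leading correction to the total energy, through the determinant of the comparison problem. At a barrier top, the divergence of the gradient expansion is cut off at the energy scale $\hbar\lambda$. It leaves a correction that exceeds its single-well size by a factor $\ln(1/\hbar)$. Equations (29)–(31) are exact asymptotic conditions that can be used to test approximate functionals in stretched systems.

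## Appendix: Relevant properties of special functions

The standard formulas below are from Ref. [18].

**Airy functions.** Near the negative axis, with $\theta/\hbar=\frac23(-X)^{3/2}$,
$$
\mathrm{Bi}\pm i\mathrm{Ai}=\pi^{-1/2}(-X)^{-1/4}e^{\pm i(\theta/\hbar+\pi/4)}\big[1+O(|X|^{-3/2})\big]. \tag{A1}
$$
So $\mathrm{Ai}$ is proportional to an incoming wave plus $-i$ times an outgoing wave. For large $|X|$ in closed subsectors of $-\pi<\arg X<\pi/3$, and for the moments, we have
$$
\begin{gathered}
2\pi\,\mathrm{Ai}\,(\mathrm{Bi}+i\mathrm{Ai})=X^{-1/2}[1+O(X^{-3})],\\
\int_0^\infty X^j\mathrm{Ai}^2\,dX=\mathrm{Ai}'(0)^2,\quad\frac1{6\pi\sqrt3},\quad\frac{a_0^2}5\qquad(j=0,1,2).
\end{gathered} \tag{A2}
$$

**Parabolic cylinder functions.** The function $U(\nu,\xi)$ solves $U''=(\xi^2/4+\nu)U$. The Wronskian of $U(\nu,\xi)$ and $U(\nu,-\xi)$ is $\sqrt{2\pi}/\Gamma(\frac12+\nu)$. If $|\arg\xi|\le\pi/3$ and $|\nu|\le c|\xi|^2$, then
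$$
U(\nu,\xi)=(\xi^2+4\nu)^{-1/4}e^{-\Xi}\,[1+O(\xi^{-2})]. \tag{A3}
$$
Here $\Xi$ is the primitive of $\sqrt{\xi^2/4+\nu}$ that behaves as $\xi^2/4+\nu\ln\xi+o(1)$. This is the Liouville-Green theorem [17, Ch. 6] on the horizontal ray from $\xi$. Along that ray $\mathrm{Re}\,\Xi$ increases, and the error-control function has variation $O(|\xi|^{-2})$.

The connection formula is
$$
U(\nu,\xi)=-ie^{-i\pi\nu}U(\nu,-\xi)+\frac{\sqrt{2\pi}\,e^{-i\pi(\nu/2-1/4)}}{\Gamma(\frac12+\nu)}\,U(-\nu,-i\xi). \tag{A4}
$$
Together with Eq. (A3), it gives Eq. (5).

**Norm of the scattering matrix.** The matrix $S$ is normal, with eigenvalues $\mathsf r\pm\mathsf t=\hbar^\nu f_\pm(\nu)$, and $|f_\pm|=1$ for $\mathrm{Re}\,\nu=0$. For $0\le\mathrm{Re}\,\nu\le\frac14$, the logarithmic derivative of $f_\pm$ is a digamma function plus a bounded tangent. It is therefore at most $C+\ln(1+|\nu|)$. For $\mathrm{Re}\,\nu\ge\frac14$, Stirling's formula gives $|f_\pm|\le C|\nu|^{\mathrm{Re}\,\nu}$. Hence
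$$
\|S\|\le[C(\hbar+|a|)]^{\mathrm{Re}\,\nu},\qquad \mathrm{Re}\,\nu\ge cs/\hbar. \tag{A5}
$$

**Gamma function.** In $|\arg\nu|\le2\pi/3$, $\ln B$ is bounded and $\varphi=\ln B+1/24\nu=O(\nu^{-3})$ at infinity. For $\mathrm{Im}\,\nu<0$, the reflection formula gives
$$
B(\nu)B(-\nu)=(1+e^{-2\pi i\nu})^{-1}. \tag{A6}
$$
Since $\partial_\nu\zeta_H'(-1,\frac12+\nu)=\ln\Gamma(\frac12+\nu)-\frac12\ln2\pi+\nu$, the primitive of $\varphi$ that vanishes at infinity is
$$
Z(\nu)=\zeta_H'(-1,\tfrac12+\nu)-\Big(\frac{\nu^2}2-\frac1{24}\Big)\ln\nu+\frac{\nu^2}4+\frac1{24}. \tag{A7}
$$
Thus $-24\,\mathrm{Re}\,Z(i\alpha)=\Phi(\alpha)-\ln|\alpha|$.

## References

1. E. H. Lieb and B. Simon, Phys. Rev. Lett. **31**, 681 (1973).
2. R. F. Ribeiro and K. Burke, Phys. Rev. B **95**, 115115 (2017); arXiv:1611.00881.
3. R. F. Ribeiro, D. Lee, A. Cangi, P. Elliott, and K. Burke, Phys. Rev. Lett. **114**, 050401 (2015); R. F. Ribeiro and K. Burke, arXiv:1510.05676.
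4. K. Burke, J. Chem. Phys. **152**, 081102 (2020); arXiv:1909.10320.
5. M. V. Berry and K. Burke, J. Phys. A **53**, 095203 (2020).
6. A. Deleporte and G. Lambert, arXiv:2109.02121.
7. N. R. Smith, D. S. Dean, P. Le Doussal, S. N. Majumdar, and G. Schehr, Phys. Rev. A **101**, 053602 (2020); arXiv:2001.11706.
8. Y. Colin de Verdière and B. Parisse, Commun. Math. Phys. **205**, 459 (1999).
9. D. R. Yafaev, arXiv:1611.04107.
10. W. Kohn and L. J. Sham, Phys. Rev. **137**, A1697 (1965).
11. D. S. Dean, P. Le Doussal, S. N. Majumdar, G. Schehr, and N. R. Smith, arXiv:2009.12882.
12. J. Roccia and M. Brack, Phys. Rev. Lett. **100**, 200408 (2008).
13. R. E. Langer, Phys. Rev. **51**, 669 (1937); S. C. Miller and R. H. Good, Phys. Rev. **91**, 174 (1953); F. W. J. Olver, Phil. Trans. R. Soc. A **278**, 137 (1975).
14. I. R. Klebanov, *String theory in two dimensions*, arXiv:hep-th/9108019, and references therein.
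15. B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).
16. D. Fujiwara, Duke Math. J. **47**, 559 (1980).
17. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
18. *NIST Digital Library of Mathematical Functions*, Chs. 5, 9, 12, and 25.
19. Å. Pleijel, Israel J. Math. **1**, 165 (1963).
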